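\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pr}{\mathsf{PRE}}
\newcommand{\Fol}{\mathrm{Fol}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\Cox}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\Large\bf Unpredictable Paths and Isoperimetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that every bounded-degree graph with a $d$-dimensional isoperimetric inequality carries a nearest-neighbor process whose position $k$ steps ahead can be guessed, given its whole past, with probability at most $k^{-d}$ times a power of $\log k$. The exponent $d$ is optimal, and is twice the exponent provided by simple random walk. Benjamini, Pemantle and Peres obtained every exponent below $1$ on $\Z$, and deduced that $\Z^3$ has a measure on oriented paths with exponential intersection tails. We extend this conclusion to every graded directed graph with equal and bounded in- and out-degrees in which all finite sets satisfy $|\partial A|^2\ge c|A|\log^a(1+|A|)$, where $a>5$. No symmetry of the graph is assumed.
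\end{abstract}

\section{Introduction}
A nearest-neighbor process on a graph is a random sequence of vertices in which consecutive terms are adjacent. If balls of radius $k$ have $O(k^d)$ vertices, then some guess at the position of the process $k$ steps ahead succeeds with probability at least $ck^{-d}$. For simple random walk on $\Z^d$ the best guess does much better, and succeeds with probability of order $k^{-d/2}$. Benjamini, Pemantle and Peres (1998) introduced the following quantity to study this gap.

\medskip\noindent{\bf Definition.} The {\bf predictability profile} of a process $S=\{S_n\}_{n\ge0}$ is
\[
\pr_S(k)=\sup\P[S_{n+k}=x\mid S_0,\ldots,S_n],
\]
where $x$, $n$ and the history $S_0,\ldots,S_n$ range over all their possible values.

\medskip
For each $\alpha<1$ they found a nearest-neighbor process on $\Z$ with profile $O(k^{-\alpha})$. H\"aggstr\"om and Mossel (1998) improved this to $O(1/(kf(k)))$ for every decreasing $f$ with $\sum_jf(2^j)<\infty$, and Hoffman (1998) showed that the summability is necessary. Using independent copies in the coordinates gives $k^{-d+o(1)}$ on $\Z^d$. These constructions add up contributions from different time scales, and rely on the commutativity of the lattice. For a general bounded-degree graph in which all finite vertex sets satisfy
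\begin{equation}\label{eq:dim}
|\partial B|\ge c|B|^{1-1/d},
\end{equation}
the best bound we know of is $O(k^{-d/2})$, given by simple random walk (Varopoulos 1985). Here $\partial B$ is the set of edges with exactly one endpoint in $B$. Our first theorem doubles this exponent.

\medskip\noindent{\bf Definitions.}
\begin{enumerate}
\item A {\bf gauge} is a nondecreasing function $v:(0,\infty)\to(0,\infty)$ such that $v(2r)\le Mv(r)$ for some $M$ and all $r$.
\item The {\bf F\o lner function} $\Fol(r)$ of a graph is the least size of a finite nonempty vertex set $B$ with $|B|\ge r|\partial B|$. It is infinite if there is no such set.
\item A process that is specified for every starting vertex is {\bf measure preserving} if $\sum_x\deg(x)\P_x[S_n=y]=\deg(y)$ for all $n$ and $y$. In its profile, the supremum includes the starting vertex.
\end{enumerate}

\begin{thm}\label{thm:main}
Let $H$ be an infinite connected graph with degrees at most $D$.
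\begin{description}
\item[(a)] For every gauge $v\le\Fol$ and every $\epsilon>0$, there are $C<\infty$ and a measure preserving nearest-neighbor process $S$ on $H$ with
\begin{equation}\label{eq:main}
\pr_S(k)\le\frac{C}{v(k/\log^{4+\epsilon}k)}\qquad\mbox{for all }k\ge2.
\end{equation}
In particular, (\ref{eq:dim}) yields $\pr_S(k)\le Ck^{-d}(\log k)^{(4+\epsilon)d}$.
\item[(b)] Every measure preserving nearest-neighbor process on $H$ satisfies
\[
\pr_S(k)\ge\frac1{2\,\Fol(2Dk)}.
\]
\end{description}
\end{thm}

Thus whenever the F\o lner function is comparable to a gauge, it determines the best measure preserving profile up to a power of $\log k$.

\begin{cor}\label{cor:trans}
Let $H$ be a connected vertex-transitive graph of polynomial growth of degree $d\ge1$. Some nearest-neighbor process on $H$ has profile $O(k^{-\alpha})$ for all $\alpha<d$, and none has profile $o(k^{-d})$. If $H$ is a Cayley graph, the increments $S_{n-1}^{-1}S_n$ can be taken stationary and ergodic.
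\end{cor}

The case $H=\Z$ is Theorem 1.1 of Benjamini, Pemantle and Peres (1998). Their application concerned oriented paths, and our construction is naturally carried out in that setting.

\medskip\noindent{\bf Definitions.}
\begin{enumerate}
\item A countable directed graph is {\bf graded} if its vertices are partitioned into layers $V_t$, $t\in\Z$, so that each edge leads from some $V_t$ to $V_{t+1}$. It is {\bf balanced} if the in-degree and out-degree of each vertex $x$ have a common value $\deg(x)$, and $1\le\deg(x)\le D$ for some constant $D$.
\item A measure on infinite directed paths from a vertex has {\bf exponential intersection tails} (EIT) if two independent samples share at least $n$ edges with probability at most $C\theta^n$, for some $\theta<1$ and all $n$.
\end{enumerate}

\begin{thm}\label{thm:graded}
Let $G$ be a balanced graded graph and $v$ a gauge such that
\begin{equation}\label{eq:iso}
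|\partial A|\ge v\bigl(|A|/|\partial A|\bigr)\qquad\mbox{for all finite nonempty }A.
\end{equation}
For every $\epsilon>0$ there is a random infinite directed path $S$, specified for each starting vertex in $V_0$, that satisfies (\ref{eq:main}). Moreover, $\sum_{x\in V_0}\deg(x)\P_x[S_n=y]=\deg(y)$ for all $n\ge0$ and $y\in V_n$.
\end{thm}

\begin{thm}\label{thm:eit}
Suppose that a balanced graded graph satisfies (\ref{eq:iso}) with $v(r)=cr\log^a(1+r)$, where $a>5$. This holds if all finite sets satisfy
\[
|\partial A|^2\ge c|A|\log^a(1+|A|).
\]
Then from every vertex there is a measure on directed paths with EIT. Consequently, oriented percolation with parameter close enough to $1$ a.s.\ has a transient cluster.
\end{thm}

The oriented lattice $\Z^3$, treated in Theorem 1.3 of Benjamini, Pemantle and Peres (1998), satisfies (\ref{eq:iso}) with $v(r)=cr^2$. Theorem \ref{thm:eit} asks only for a logarithmic improvement on the isoperimetric inequality of $\Z^2$, where the conclusion fails.

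Two earlier results are close to this one. Benjamini and Schramm (1998) proved EIT for the uniform oriented walk on the Heisenberg group. Raoufi and Yadin (2017) obtained EIT from time-dependent random walks on layers of isoperimetric dimension greater than two. For the space-time graph of $H$ (see Section 2), Theorem \ref{thm:eit} applies as soon as $H$ has isoperimetric dimension greater than one.

\begin{cor}\label{cor:cayley}
Let a group be generated by a finite nonempty set $X$, and suppose that some homomorphism to $\Z$ is positive on $X$. The directed Cayley graph defined by $X$ has a measure on directed paths with EIT if and only if the group is not virtually $\Z$ or virtually $\Z^2$.
\end{cor}

The proof of Theorem \ref{thm:graded} decomposes the constant flow on $G$ into paths. At each dyadic scale we write the current flow as the average of two nearby flows, and decompose these separately. The perturbations have summable sizes, an idea taken from the random drift of H\"aggstr\"om and Mossel (1998). On a general graph we cannot follow the effect of the finer scales on a given path. The main point is that there is no need to: suitable perturbations force the paths to spread out, {\em however} the perturbed flows are decomposed. This use of single flows to produce expansion resembles the cut-matching game of Khandekar, Rao and Vazirani (2009).

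Section 2 derives the other results from Theorem \ref{thm:graded}. Section 3 treats one scale, and Section 4 combines the scales. We have not determined the optimal powers of the logarithm; this is discussed in Section 5.

\section{Unpredictable directed paths yield the other results}

\noindent{\sc Proof of Theorem \ref{thm:main}:} {\bf (a)} The {\em space-time graph} of $H$ has vertices $(x,t)$ for $x\in H$ and $t\in\Z$, and an edge from $(x,t)$ to $(y,t+1)$ for each edge $xy$ of $H$, taken in both directions. It is graded and balanced, and its directed paths project to nearest-neighbor paths in $H$. So it suffices to check (\ref{eq:iso}).

Let $A$ be finite and nonempty, with slices $A_t\subset H$, and put $B_t=A_t\cup A_{t+1}$. Suppose that $xy$ is an edge with $x\in B_t$ and $y\notin B_t$. Then at least one of $(x,t)\to(y,t+1)$ and $(y,t)\to(x,t+1)$ lies in $\partial A$. Hence $\sum_t|\partial B_t|\le|\partial A|$, while $\sum_t|B_t|\ge|A|$. Some nonempty $B_t$ therefore has $|B_t|/|\partial B_t|\ge|A|/|\partial A|$, and so $|B_t|\ge v(|A|/|\partial A|)$.

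For any $s$, at least $|A_s|$ edges enter the part of $A$ in layers $s$ and above. By balance, equally many edges leave that part, and they all leave $A$. Symmetrically, at least $|A_s|$ edges enter $A$. Thus $|\partial A|\ge2\max_s|A_s|\ge|B_t|$, which gives (\ref{eq:iso}). Under (\ref{eq:dim}) we may take $v(r)=(cr)^d$.

{\bf (b)} We may assume that $\Fol(2Dk)$ is finite. Let $B$ attain it, and start with mass $\deg(x)$ at each $x\in B$. At any time the mass at the inner endpoints of $\partial B$ is at most $D|\partial B|$. The mass that leaves $B$ within $k$ steps is therefore at most $kD|\partial B|\le|B|/2$. Hence $\P_x[S_k\in B]\ge1/2$ for some $x$, and $\pr_S(k)\ge1/(2|B|)$. \Cox

We use the following isoperimetric theorem twice: a vertex-transitive graph whose balls of radius $r$ have at least $c'r^d$ vertices satisfies (\ref{eq:dim}). See Coulhon and Saloff-Coste (1993) and Saloff-Coste (1995).

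\medskip\noindent{\sc Proof of Corollary \ref{cor:trans}:} The upper bound now follows from Theorem \ref{thm:main}, and the lower bound from the volume of a ball.

For the last assertion we argue as Benjamini, Pemantle and Peres do on $\Z$. A bound on the profile is a property of the law of the increments that is preserved by shifts, averages and weak limits. A limit of averaged shifts gives a two-sided stationary sequence of increments that satisfies the bound conditionally on its entire past. Invariant events are a.s.\ determined by the past, so almost every ergodic component satisfies the bound as well. \Cox

\noindent{\sc Proof of Theorem \ref{thm:eit}:} The displayed condition implies (\ref{eq:iso}) because $|A|/|\partial A|\le|A|$. Number the layers so that the given vertex lies in $V_0$, and take $\epsilon<a-5$. Theorem \ref{thm:graded} gives a directed path with profile $O(k^{-1}\log^{4+\epsilon-a}k)$, which is summable.

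Lemma 3.1 of Benjamini, Pemantle and Peres (1998) states that for a process with summable profile there are $C$ and $\theta<1$ such that
\[
\P[\#\{n:S_n=x_n\}\ge\ell]\le C\theta^\ell
\]
for every sequence $\{x_n\}$ and every $\ell$. Two directed paths from one vertex of a graded graph can meet only at equal times, so EIT follows. Their Proposition 1.2 states that under EIT with parameter $\theta$, oriented percolation with $p>\theta$ a.s.\ has a transient cluster. \Cox

\noindent{\sc Proof of Corollary \ref{cor:cayley}:} By the proposition just quoted, EIT implies transience, which excludes groups that are virtually $\Z$ or $\Z^2$. Every other infinite finitely generated group has at least cubic growth, by the theorem of Gromov (1981) and the growth formula for nilpotent groups. It therefore satisfies (\ref{eq:dim}) with $d=3$.

Let $\chi$ be the homomorphism, and subdivide each edge labeled $x\in X$ into $\chi(x)$ edges. The resulting graph is graded and balanced. If $A$ is a finite set of its vertices and $B$ consists of the original vertices in $A$, then
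\[
|\partial B|\le|\partial A|,\qquad |A|\le C(|B|+|\partial A|)\le C'|\partial A|^{3/2}.
\]
So Theorem \ref{thm:eit} applies, and undoing the subdivision preserves EIT. \Cox

\section{Perturbing a flow forces its paths to spread}
From now on $G$ is a balanced graded graph satisfying (\ref{eq:iso}). The {\bf slab} $G[s,t]$ is the subgraph spanned by $V_s\cup\cdots\cup V_t$. Its length is $L=t-s\ge1$, and its set of {\bf terminals} is $T=V_s\cup V_t$. In this section we fix a slab, put
\begin{equation}\label{eq:N}
N=\frac1{8D}\,v\Bigl(\frac L{8D^2}\Bigr),
\end{equation}
and assume that $N\ge1$. Write $\cut(A)$ for the number of edges of the slab with exactly one endpoint in $A$.

\begin{lem}\label{lem:cut}
Let $A$ be a finite set of vertices of the slab, and let $U=A\cap T$. If $|U|\le2N$, then $\cut(A)\ge|U|/4$.
\end{lem}

\noindent{\sc Proof:} Suppose that $\cut(A)<|U|/4$, and let $d_m=\sum_{x\in A\cap V_m}\deg(x)$. By balance, $|d_{m+1}-d_m|$ is at most the number of cut edges between $V_m$ and $V_{m+1}$. Since $\max(d_s,d_t)\ge|U|/2$, we have $d_m\ge|U|/4$ for all $s\le m\le t$. Hence $|A|\ge L|U|/(4D)$. The boundary of $A$ in $G$ satisfies $|\partial A|\le\cut(A)+D|U|\le2D|U|$. Now (\ref{eq:iso}) gives $2D|U|\ge v(L/(8D^2))=8DN$, a contradiction. \Cox

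A {\bf flow} is a real function on the edges of the slab whose inflow and outflow agree at each vertex outside $T$. For an edge $e$ from $z$ to $z'$, let $\nabla h(e)=h(z')-h(z)$. An {\bf extension} of a function on $T$ will mean a finitely supported extension to the vertices of the slab.

\begin{lem}\label{lem:flow}
Let $\psi_1,\ldots,\psi_\ell$ be nonnegative functions on $T$ with disjoint supports, each of size at most $2N$. There are a sum $\psi$ of some of these functions and a flow $\eta$ with $|\eta|\le1$ such that every extension $h$ of $\psi$ satisfies
\[
\sum_e\eta(e)\nabla h(e)\ge\frac1{64}\sum_i\sum_{x\in T}\psi_i(x).
\]
\end{lem}

\noindent{\sc Proof:} Let $\xi$ be uniform in $\{0,1\}^\ell$, and for each value of $\xi$ choose an extension $h_\xi$ of $\sum_i\xi_i\psi_i$. Fix $r>0$, and put $A_\xi=\{h_\xi>r\}$ and $U_i=\{\psi_i>r\}$. Define
\[
u_i(z)=\E\bigl[(2\xi_i-1)(2\cdot\one_{\{z\in A_\xi\}}-1)\bigr].
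\]
Each $u_i$ is finitely supported and equals $\one_{U_i}$ on $T$. Bessel's inequality gives $\sum_iu_i(z)^2\le1$, so at each vertex at most one $u_i$ exceeds $3/4$. Also $|\nabla u_i(e)|\le2\P[e\in\partial A_\xi]$. Apply Lemma \ref{lem:cut} to the level sets of the $u_i$. Since each edge contributes for at most two indices $i$, we get
\[
\frac1{16}\sum_i|U_i|\le\int_{3/4}^1\sum_i\cut\{u_i>y\}\,dy\le4\,\E\,\cut(A_\xi).
\]
Integration over $r>0$ yields
\[
\E\sum_e|\nabla h_\xi(e)|\ge\frac1{64}\sum_i\sum_x\psi_i(x).
\]
The extensions were arbitrary. So for some $\xi$, the infimum of $\sum_e|\nabla h(e)|$ over the extensions $h$ of $\psi=\sum_i\xi_i\psi_i$ is at least the right side.

This infimum is the $\ell^1$ distance from any one such $\nabla h$ to the space of gradients of finitely supported functions that vanish on $T$. By the Hahn--Banach theorem, it equals $\sum_e\eta(e)\nabla h(e)$ for some $\eta$ with $|\eta|\le1$ that annihilates this space. Such an $\eta$ is a flow. \Cox

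The next lemma replaces overlapping functions by disjointly supported ones. Its proof uses the random partition of C\u{a}linescu, Karloff and Rabani (2004), with variable radii. A similar localization appears in Lee, Oveis Gharan and Trevisan (2014).

\begin{lem}\label{lem:part}
Suppose that each coordinate of $F:T\to\R^\ell$ is supported on at most $N$ points. Let $\rho(x,y)=|F(x)-F(y)|$, in the Euclidean norm, and let $\kappa=1/(64(1+\log2N))$. There are finitely many nonnegative functions $\varphi_z$ on $T$, which are $1$-Lipschitz for $\rho$ and have disjoint supports of size at most $2N$, such that
\[
\sum_z\sum_x\varphi_z(x)^2\ge\frac{\kappa^2}2\sum_x|F(x)|^2.
\]
\end{lem}

\noindent{\sc Proof:} Let $Z$ be the finite set where $F\ne0$. If $x\in Z$ and $\rho(x,y)\le|F(x)|/2$, then $\sum_iF_i(x)^2\one_{\{F_i(y)\ne0\}}\ge\frac34|F(x)|^2$. Summing over $y$ shows that
\begin{equation}\label{eq:ball}
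\#\{y:\rho(x,y)\le|F(x)|/2\}\le2N.
\end{equation}
Order $Z$ uniformly at random, and independently choose $\lambda$ uniformly in $[1/8,1/4]$. The {\em ball of} $z\in Z$ is $\{y:\rho(y,z)\le\lambda|F(z)|\}$. Let $C_z$ be this ball with all earlier balls removed, and put
\[
\varphi_z(x)=\min\{|F(x)|,\ \rho(x,T\setminus C_z)\}.
\]
These functions are $1$-Lipschitz. Their supports are disjoint, and have size at most $2N$ by (\ref{eq:ball}).

Fix $x\in Z$ and let $B=\{y:\rho(x,y)\le\kappa|F(x)|\}$. If the ball of $z$ meets $B$ for some value of $\lambda$, then
\[
\rho(x,z)\le\tfrac14\bigl(|F(x)|+\rho(x,z)\bigr)+\tfrac18|F(x)|.
\]
Hence $\rho(x,z)\le|F(x)|/2$ and $|F(z)|\ge|F(x)|/2$. There are at most $2N$ such points. List them as $z_1,z_2,\ldots$ in increasing order of $\lambda_i=\rho(z_i,B)/|F(z_i)|$. The ball of $z_i$ meets $B$ exactly when $\lambda\ge\lambda_i$, and it contains $B$ when $\lambda\ge\lambda_i+4\kappa$.

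Some ball meets $B$, since the ball of $x$ does. Given $\lambda\ge\lambda_i$, the ball of $z_i$ is the first to meet $B$ with probability at most $1/i$. So the first ball that meets $B$ fails to contain it with probability at most $\sum_{i\le2N}32\kappa/i\le1/2$. When it does contain $B$, we have $B\subset C_z$ for its center $z$, and $\varphi_z(x)\ge\kappa|F(x)|$. The required inequality therefore holds in expectation, and hence for some outcome. \Cox

Let $w$ be a flow with $1/2\le w\le2$. Write $w(x)$ for the flow through a vertex $x$, meaning the outflow if $x\in V_s$ and the inflow if $x\in V_t$. Thus $1/2\le w(x)\le2D$.

A {\bf decomposition} of $w$ is a measure $\mu$ on directed paths from $V_s$ to $V_t$ that gives mass $w(e)$ to the paths using $e$, for each edge $e$. The decompositions of $w$ form a convex set, which is compact under convergence of the mass of each path. Let $\mu(x,y)$ be the mass of the paths from $x$ to $y$. If $h$ is an extension of $\psi$, then telescoping along the paths gives
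\begin{equation}\label{eq:tele}
\sum_{x,y}\mu(x,y)\bigl(\psi(y)-\psi(x)\bigr)=\sum_ew(e)\nabla h(e).
\end{equation}
The right side does not depend on the decomposition.

A {\bf density} is a nonnegative finitely supported function on $V_s$ or on $V_t$. Its norms are $\|g\|_p^p=\sum_xw(x)g(x)^p$. A decomposition carries a density $g$ on $V_s$ to the density
\[
P_\mu g(y)=\frac1{w(y)}\sum_x\mu(x,y)g(x)
\]
on $V_t$. For a density on $V_t$, define $P_\mu g$ on $V_s$ by exchanging the two layers. All statements about densities refer to both directions. We always have
\begin{equation}\label{eq:triv}
\|P_\mu g\|_1=\|g\|_1,\qquad\|P_\mu g\|_2^2\le\|g\|_2^2\le2\|g\|_1^2.
\end{equation}

\begin{prop}\label{prop:spread}
Let $0<\delta<1$, and let ${\cal K}$ be a closed convex set of decompositions of $w$. Suppose that for every flow $\eta$ with $|\eta|\le1$, there are decompositions $\mu_\pm$ of $w\pm\delta\eta$ with $(\mu_++\mu_-)/2\in{\cal K}$. Then some $\mu\in{\cal K}$ satisfies, for all densities $g$,
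\begin{equation}\label{eq:nash}
\|P_\mu g\|_2^2\le(1-\gamma)\|g\|_2^2+\frac{8\gamma}N\|g\|_1^2,
\qquad\mbox{where }\gamma=\frac{c_D\,\delta^2}{(1+\log2N)^2}.
\end{equation}
The constant $c_D\in(0,1)$ depends only on $D$.
\end{prop}

\noindent{\sc Proof:} Let $F$ and $\varphi_z$ be as in Lemma \ref{lem:part}, and put $Q=\sum_z\sum_x\varphi_z(x)^2$. Apply Lemma \ref{lem:flow} to the functions $\varphi_z^2$, obtaining $\psi$ and $\eta$. The function $\varphi=\sqrt\psi$ is the maximum of some of the $\varphi_z$ (or is zero), so it is $1$-Lipschitz. Let $\mu=(\mu_++\mu_-)/2\in{\cal K}$ correspond to $\eta$. Subtract (\ref{eq:tele}) for $\mu_-$ from (\ref{eq:tele}) for $\mu_+$, and use Cauchy--Schwarz:
\begin{align*}
\frac{\delta Q}{64}
&\le\sum_{x,y}\mu(x,y)\,|\varphi(y)^2-\varphi(x)^2|\\
&\le\Bigl(\sum_{x,y}\mu(x,y)\rho(x,y)^2\Bigr)^{1/2}
\Bigl(\sum_{x,y}\mu(x,y)(\varphi(x)+\varphi(y))^2\Bigr)^{1/2}.
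\end{align*}
The last sum is at most $4DQ$. By the lower bound on $Q$ in Lemma \ref{lem:part}, a suitable choice of $c_D$ gives
\begin{equation}\label{eq:dir}
\sum_{x,y}\mu(x,y)|F(x)-F(y)|^2\ge2D\gamma\sum_{x\in T}|F(x)|^2.
\end{equation}

So far $\mu$ depends on $F$. We claim that a single $\mu\in{\cal K}$ satisfies (\ref{eq:dir}) for all {\em real} functions $F$ supported on at most $N$ points. By compactness, it suffices to treat finitely many such functions $F_1,\ldots,F_\ell$. Map $\mu$ to the vector whose $i$th entry is the left side of (\ref{eq:dir}) for $F_i$ minus the right side. The image of ${\cal K}$ in $\R^\ell$ is compact and convex. If it missed the nonnegative orthant, some nonnegative vector $(b_1,\ldots,b_\ell)$ would have negative scalar product with every point of the image. This contradicts (\ref{eq:dir}) for $F=(\sqrt{b_1}F_1,\ldots,\sqrt{b_\ell}F_\ell)$, and proves the claim.

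We finish with the standard truncation that leads to a Nash inequality. By symmetry, let $g\ne0$ be a density on $V_s$, and put $\tau=4\|g\|_1/N$. Define $F=(g-\tau)_+$ on $V_s$ and $F=(P_\mu g-\tau)_+$ on $V_t$. By Markov's inequality, $F$ is supported on at most $N/2$ points of each layer. Therefore
\begin{align*}
\|g\|_2^2-\|P_\mu g\|_2^2
&=\sum_{x,y}\mu(x,y)\bigl(g(x)-P_\mu g(y)\bigr)^2
\ge\sum_{x,y}\mu(x,y)\bigl(F(x)-F(y)\bigr)^2\\
&\ge\gamma\|(g-\tau)_+\|_2^2
\ge\gamma\bigl(\|g\|_2^2-2\tau\|g\|_1\bigr).
\end{align*}
This is (\ref{eq:nash}). \Cox

\section{Perturbations at all scales yield an unpredictable path}
Let $\delta_j=c_0j^{-1-\epsilon/2}$ for $j\ge1$, with $c_0$ chosen so that $\sum_j\delta_j=1/4$. Call a flow $w$ on a slab of length $2^j$ {\bf admissible} if $|w-1|\le\sum_{i>j}\delta_i$ on every edge.

For $i\in\Z$, let $N_i$ be the larger of $1$ and the value of (\ref{eq:N}) at $L=2^i$. For $1\le i\le j$, put
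\[
\gamma_i=\frac{c_D\,\delta_i^2}{(1+\log2N_i)^2},\qquad
q_{i,j}=(1-\gamma_i)^{2^{j-i}},\qquad
K_j=\prod_{i=1}^j(1+4\delta_i^2)\le2.
\]
Define $\beta_0=\beta_1=2$ and, for $j\ge2$,
\begin{equation}\label{eq:beta}
\beta_j=\min\Bigl\{2,\ \min_{1\le i<j}2\Bigl(q_{i,j-1}\beta_{j-1}+\frac{16}{N_i}\Bigr)\Bigr\}.
\end{equation}
Finally, let $p_0=1$ and $p_l=2D\beta_{l-1}$ for $l\ge1$.

Consider a slab $G[s,t]$ of length $2^j$. For $0\le l\le j$, its {\bf blocks of order} $l$ are the intervals obtained by cutting $[s,t]$ into equal parts of length $2^l$. Call a decomposition $\mu$ of a flow on this slab {\bf good} if it has the following three properties.
\begin{description}
\item[(i)] For $1\le i\le j$ and every density $g$,
\[
\|P_\mu g\|_2^2\le q_{i,j}\|g\|_2^2+(1-q_{i,j})\frac{8K_j}{N_i}\|g\|_1^2.
\]
\item[(ii)] For every density $g$, we have $\|P_\mu g\|_2^2\le\beta_j\|g\|_1^2$.
\item[(iii)] Suppose that $[m,n]\subset[s,t]$ contains a block of order $l$. For every path $\pi$ from $V_s$ to $V_m$ and every $z\in V_n$,
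\[
\mu\{\mbox{paths that begin with $\pi$ and visit $z$}\}
\le\Lambda p_l\,\mu\{\mbox{paths that begin with $\pi$}\},
\]
where $\Lambda=1$ if $n=t$, and $\Lambda=4D$ otherwise.
\end{description}
For a fixed flow, each of these inequalities defines a closed convex set of decompositions.

\begin{lem}\label{lem:good}
Every admissible flow has a good decomposition.
\end{lem}

\noindent{\sc Proof:} We use induction on $j$. For $j=0$ the paths are single edges, and the unique decomposition is good by (\ref{eq:triv}).

Let $j\ge1$, and let $w$ be admissible on $G[s,t]$. Let ${\cal K}$ be the set of decompositions of $w$ that satisfy (ii), (iii), and the cases $i<j$ of (i). We check the hypothesis of Proposition \ref{prop:spread} with $\delta=\delta_j$.

Fix a flow $\eta$ with $|\eta|\le1$, and let $w'$ be one of $w_\pm=w\pm\delta_j\eta$. Put $u=(s+t)/2$. The restrictions of $w'$ to $G[s,u]$ and $G[u,t]$ are admissible, so they have good decompositions $\nu_1$ and $\nu_2$. Join these independently at $V_u$: if $\pi_1$ ends at $y$ and $\pi_2$ starts there, set
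\[
\nu(\pi_1\pi_2)=\frac{\nu_1(\pi_1)\nu_2(\pi_2)}{w'(y)}.
\]
Then $\nu$ decomposes $w'$, and $P_\nu$ is the composition of $P_{\nu_1}$ and $P_{\nu_2}$. For $1\le i<j$, two applications of (i) give
\begin{equation}\label{eq:c1}
\|P_\nu g\|_2^2\le q_{i,j}\|g\|_2^2+(1-q_{i,j})\frac{8K_{j-1}}{N_i}\|g\|_1^2.
\end{equation}
Using (ii) on the half that $g$ enters first, and (i) on the other half, gives
\begin{equation}\label{eq:c2}
\|P_\nu g\|_2^2\le\Bigl(q_{i,j-1}\beta_{j-1}+\frac{16}{N_i}\Bigr)\|g\|_1^2.
\end{equation}
In both inequalities the norms are weighted by $w'$.

Next we show that $\nu$ satisfies (iii). There are three cases.
\begin{enumerate}
\item Suppose that $l=j$, so $[m,n]=[s,t]$. By Cauchy--Schwarz, and (ii) for the densities $\one_x$ and $\one_z$,
\[
\nu(x,z)=\sum_{y\in V_u}\frac{\nu_1(x,y)\nu_2(y,z)}{w'(y)}
\le\beta_{j-1}w'(x)w'(z)\le p_jw'(x).
\]
\item Suppose that $[m,n]$ contains a block of order $l$ inside $[u,t]$. Condition on the path up to time $\max(m,u)$, and apply (iii) for $\nu_2$. This case always applies when $l<j$ and $n=t$.
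\item Otherwise $n<t$, and the block lies in $[s,u]$. If $n\le u$, apply (iii) for $\nu_1$. If $n>u$, then (iii) for $\nu_1$ shows that, given $\pi$, each $y\in V_u$ is visited with probability at most $p_l$. The conditional probability of visiting $z$ is thus at most
\[
p_l\sum_{y\in V_u}\frac{\nu_2\{\mbox{paths from $y$ that visit $z$}\}}{w'(y)}
\le2p_lw'(z)\le4Dp_l.
\]
\end{enumerate}

Let $\mu_\pm$ be the decompositions $\nu$ obtained for the two signs, and let $\mu$ be their average. The inequalities (iii) are linear, so $\mu$ satisfies them. Mark by $\pm$ the norms weighted by $w_\pm$. We have
\begin{gather*}
\|P_\mu g\|_2^2\le\frac12\sum_\pm\|P_{\mu_\pm}g\|_{2,\pm}^2,\\
\frac12\sum_\pm\|g\|_{2,\pm}^2=\|g\|_2^2,\qquad
\frac12\sum_\pm\|g\|_{1,\pm}^2\le(1+4\delta_j^2)\|g\|_1^2.
\end{gather*}
The first relation is the convexity of $(b,c)\mapsto b^2/c$. The last holds because $w_\pm(x)-w(x)$ are opposite numbers of size at most $\delta_j\deg(x)\le2\delta_jw(x)$. Together with (\ref{eq:c1}), (\ref{eq:c2}) and (\ref{eq:triv}), these relations show that $\mu\in{\cal K}$.

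If $N_j>1$, Proposition \ref{prop:spread} now gives an element of ${\cal K}$ that satisfies the remaining case $i=j$ of (i). If $N_j=1$, that case holds for every decomposition, by (\ref{eq:triv}). \Cox

\noindent{\sc Proof of Theorem \ref{thm:graded}:} First we estimate $\beta_j$. Since $v$ is a gauge, $N_i\le N_{i+1}\le MN_i$. Hence $\log N_i=O(i)$, and $\gamma_i\ge c\,i^{-4-\epsilon}$ for $i\ge1$. For $j\ge1$ put
\[
i(j)=\lfloor j-(4+\epsilon)\log_2j\rfloor-C_1,
\]
where $C_1$ is a positive integer. When $i(j)\ge1$ we have $q_{i(j),j-1}\le\exp(-c\,2^{C_1-1})$, and we choose $C_1$ to make this at most $1/(4M)$. We claim that
\begin{equation}\label{eq:final}
\beta_j\le\frac{C_2}{N_{i(j)}},\qquad\mbox{where }C_2=\max(64,2N_0).
\end{equation}
If $i(j)\le0$, which includes $j=1$, this follows from $\beta_j\le2$. Otherwise, $i(j)\le i(j-1)+1$ gives $N_{i(j)}\le MN_{i(j-1)}$. By (\ref{eq:beta}) and induction,
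\[
\beta_j\le\frac{\beta_{j-1}}{2M}+\frac{32}{N_{i(j)}}
\le\frac{C_2/2+32}{N_{i(j)}},
\]
which proves (\ref{eq:final}).

Because $G$ is balanced, the constant function $1$ is an admissible flow on $G[0,2^j]$. Take a good decomposition of it. For each $x\in V_0$, restrict the decomposition to the paths from $x$ and divide by $\deg(x)$. By the diagonal method, these probability measures converge along a subsequence of $j$, for all $x$, to laws $\P_x$ on infinite directed paths. The inequalities (iii) and the identities $\sum_x\deg(x)\P_x[S_n=y]=\deg(y)$ each involve finitely many cylinder events, so they hold in the limit.

Let $k\ge8$ and $l=\lfloor\log_2k\rfloor-1$. Every interval of length $k$ contains a block of order $l$. Therefore
\[
\pr_S(k)\le4Dp_l\le\frac{8D^2C_2}{N_{i(l-1)}}.
\]
Since $2^{i(l-1)}\ge c'k/\log^{4+\epsilon}k$ and $v$ is a gauge, this gives (\ref{eq:main}). Enlarging $C$ covers $2\le k<8$. \Cox

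\section{Concluding remarks and questions}
\begin{enumerate}
\item By the theorem of Hoffman (1998), the power $4+\epsilon$ in (\ref{eq:main}) cannot be replaced by $1$. On $\Z$, H\"aggstr\"om and Mossel (1998) attain $1+\epsilon$. Is $1+\epsilon$ attainable on every graph? We have not been able to decide this. Our proof pays a power $2+\epsilon$ for the factor $\delta_j^2$ in (\ref{eq:nash}), and a power $2$ for Lemma \ref{lem:part}.

\item The inequality $|\partial A|^2\ge c|A|\log^a(1+|A|)$ implies transience as soon as $a>1$ (Thomassen 1992). Does Theorem \ref{thm:eit} hold for $1<a\le5$?

\item Balance cannot simply be omitted. Direct all edges of the $3$-regular tree toward a fixed end. The resulting graph is graded and satisfies $|\partial A|\ge|A|$, but only one infinite directed path starts at each vertex.

\item The doubling property of $v$ was used only in the last proof of Section 4. For any nondecreasing $v$ satisfying (\ref{eq:iso}), the recursion (\ref{eq:beta}) gives $\beta_j\le36/N_i$ whenever $1\le i<j$ and $2^{j-1-i}\gamma_i\ge\log N_i$. Hence, for $r\ge2$ with $v(r)\ge2$,
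\[
\pr_S(k)\le\frac C{v(r)}\qquad\mbox{whenever }k\ge Cr(\log r)^{2+\epsilon}\bigl(\log v(2r)\bigr)^3.
\]

\item In the Heisenberg group with its two standard generators, directed paths of length $k$ from the identity have $O(k^3)$ possible endpoints. Theorem \ref{thm:graded} applies with $v(r)=cr^3$, and gives the optimal order $k^{-3+o(1)}$. For comparison, two uniform oriented walks meet at time $k$ with probability of order $k^{-2}$ (Benjamini and Schramm 1998). Our paths are obtained by separation and compactness. Is there an explicit construction in this example?
\end{enumerate}

\end{document}
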